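\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\newtheorem{esem}[thm]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sy}{\mathfrak{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Moduli spaces with an arbitrary polarization]{Irreducible symplectic varieties from moduli spaces of sheaves with an arbitrary polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14D20, 14J60, 14J28, 14J42}
\keywords{moduli spaces of sheaves, K3 surfaces, Abelian surfaces, irreducible symplectic varieties}

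\begin{abstract}
For every polarization and every Mukai vector $v$ of positive square, we decide whether the moduli space of sheaves on a K3 surface, or its Albanese fiber on an Abelian surface, is an irreducible symplectic variety. This holds as soon as $v^2\geq 4$ and one stable sheaf exists, and the bound is sharp. For a general polarization and nonprimitive $v$, every symplectic birational model is irreducible symplectic.
\end{abstract}

\maketitle

\section{Introduction and main results}

A normal complex projective variety $X$ is a \textit{symplectic variety} if its smooth locus carries a holomorphic symplectic form $\omega$ which extends holomorphically to a resolution. Following \cite{GKP}, $X$ is an \textit{irreducible symplectic variety} if moreover, on every connected finite quasi-\'etale cover of $X$, the pull-back of $\omega$ generates the algebra of reflexive forms. By the singular Beauville--Bogomolov decomposition \cite[Theorem 1.5]{HP}, a projective klt variety with numerically trivial canonical class has a quasi-\'etale cover which is a product of an Abelian variety, Calabi--Yau varieties and irreducible symplectic varieties.

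Perego and Rapagnetta \cite[Theorem 1.10]{PR} proved that moduli spaces of sheaves of positive Mukai square on K3 surfaces, and their Albanese fibers on Abelian surfaces, are irreducible symplectic if the polarization is general. Sacc\`a \cite{Sa} extended this to generic stability conditions on K3 categories, and observed that it can fail on a wall \cite[Remark 6.2]{Sa}. Moduli spaces on walls were studied by Zowislok \cite{Zo}, who described their components, and by Arbarello and Sacc\`a \cite{AS}, who obtained normality and irreducibility results; see also \cite[Proposition 3.5]{B+}.

The purpose of this paper is to remove the assumption on the polarization. A moduli space on a wall is typically a birational contraction of a generic one, and a contraction can create new quasi-\'etale covers. The standard examples are $\Sym^n(\Sigma)$, for $\Sigma$ a K3 surface, and the \textit{singular Kummer variety}
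$$A^{(n+1)}_0:=\{(a_0,\dots,a_n)\in A^{n+1}\mid \textstyle\sum a_i=0\}/\Sy_{n+1}$$
of an Abelian surface $A$. For $n\geq2$ both are contractions of irreducible symplectic manifolds, and neither is an irreducible symplectic variety.

\subsection{Notation and main results}

Our conventions are those of \cite{PR}. Let $S$ be a projective K3 or Abelian surface, and $\Lambda$ the algebraic part of its Mukai lattice. Let $v$ be a Mukai vector \textit{of type} $(m,k)$, i.e. $v=mw$ with $w$ primitive, $w^2=2k$ and $m,k>0$. For a polarization $H$ we denote by $M_v(S,H)$ the moduli space of $H$-semistable sheaves. If $S$ is Abelian, $K_v(S,H)$ is a fiber of Yoshioka's morphism $M_v(S,H)\to S\times\widehat S$, and we always exclude $(m,k)=(1,1)$, where this fiber is a point. We set
$$X_v(S,H):=\begin{cases}M_v(S,H)&\text{if $S$ is K3,}\\ K_v(S,H)&\text{if $S$ is Abelian.}\end{cases}$$
Writing $P_u$ for the Hilbert polynomial of $u\in\Lambda$ with respect to $H$, we let
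$$L:=\{u\in\Lambda\mid P_u\in\QQ P_v\},\qquad N:=L\cap v^\perp.$$
A \textit{root} of $N$ is an element of square $-2$.

\begin{defn}
A \textit{Kummer configuration} in $N$ is a set of sixteen pairwise orthogonal roots $s_1,\dots,s_{16}$ such that $\sum s_i\in 2N$, and such that the $\pm s_i$ are the only roots of $N$ in their $\QQ$-span.
\end{defn}

The main result is the following.

\begin{thm}\label{thm:main}
Let $H$ be any polarization for which there is an $H$-stable sheaf with Mukai vector $v$.
\begin{enumerate}
\item If $S$ is K3 and $(m,k)\neq(1,1)$, then $M_v(S,H)$ is an irreducible symplectic variety.
\item If $S$ is Abelian, then $K_v(S,H)$ is an irreducible symplectic variety.
\item If $S$ is K3 and $(m,k)=(1,1)$, then $M_v(S,H)$ is an irreducible symplectic variety if and only if $N$ contains no Kummer configuration.
\end{enumerate}
\end{thm}

Kummer configurations do occur (Example \ref{ex:conics}). The next statement accounts for all the remaining triples $(S,v,H)$. Borrowing a term from \cite{BM2}, we call $v$ \textit{minimal} if $(v,v(F))\geq0$ for every stable sheaf $F$ with $v(F)\in L$.

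\begin{thm}\label{thm:nostable}
Let $H$ be any polarization.
\begin{enumerate}
\item If $S$ is Abelian, or if there is a stable sheaf of class $v$, then $v$ is minimal. In general, by repeatedly subtracting from $v$ classes $v(F)$ which violate minimality, one reaches a minimal $v'$ such that $(v')^2\geq v^2$ and $M_v(S,H)_{\rm red}\simeq M_{v'}(S,H)_{\rm red}$.
\item Let $v$ be minimal. A stable sheaf of class $v$ exists if and only if there is no $u\in L$ with $u^2=0$ and $(u,v)=1$. If there is such a $u$, then $X_v(S,H)_{\rm red}$ is not an irreducible symplectic variety.
\end{enumerate}
\end{thm}

In particular, if $S$ is Abelian and $m\geq2$, then $K_v(S,H)$ is irreducible symplectic for every $H$. For $m\geq2$ we also strengthen the conclusion of \cite{PR}.

\begin{thm}\label{thm:bir}
Let $m\geq2$ and let $H$ be general with respect to $v$. Then every projective symplectic variety birational to $X_v(S,H)$ is an irreducible symplectic variety.
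\end{thm}

\begin{oss}
We prove Theorems \ref{thm:main} and \ref{thm:nostable} for all Bridgeland stability conditions in the distinguished component $\Stab^\dagger(S)$, with one restriction. If $S$ is Abelian and $(m,k)=(1,2)$, our proof of Theorem \ref{thm:main} needs ${\rm rk}\,N\leq3$. This is automatic for polarizations.
\end{oss}

In Section 2 we show that a birational model which is not irreducible symplectic is a quotient of a torus, or of a product of surfaces, by a group generated by reflections. We then study these quotients and prove Theorem \ref{thm:bir}. This relies on the simple connectedness theorems of \cite{PR}. The relation between reflections and fundamental groups goes back to \cite{Ve}; see also \cite{Me} and \cite{BGMM}. Section 3 contains the proof of Theorem \ref{thm:nostable}. It follows the quiver method of \cite{KLS} and \cite{AS}, and for a general point of a wall the numerical conditions are those of \cite[Theorem 5.7]{BM2}. Theorem \ref{thm:main} is proved in Section 4.

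\section{Birational models of symplectic varieties}

In this section $Y$ is a $\QQ$-factorial terminal irreducible symplectic variety of dimension $2n$ whose smooth locus is simply connected. A \textit{model} of $Y$ is a projective symplectic variety birational to $Y$. We say that $Y$ \textit{has no quotient points} if none of its singular points is analytically a quotient singularity. This holds in particular if $Y$ is smooth.

\subsection{Terminalizations and reflections}

Quasi-\'etale covers and finite symplectic quotients of symplectic varieties are symplectic, and reflexive forms are birational invariants of symplectic varieties \cite{Be, GKKP}. We will also use the following facts.
\begin{enumerate}
\item[(T1)] Every model $X$ has a $\QQ$-factorial terminalization $Y'\to X$ \cite[Corollary 1.4.3]{BCHM}. It is symplectic and isomorphic to $Y$ in codimension one, so $Y'_{\rm reg}$ is simply connected. By \cite[Theorem 6.16]{BL} it is a locally trivial deformation of $Y$, so it has the same analytic germs as $Y$.
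\item[(T2)] A symplectic singularity is terminal if and only if its singular locus has codimension at least $4$ \cite[Corollary 1]{Na}.
\item[(T3)] The image of an exceptional divisor $E$ of $Y'\to X$ has codimension $2$. Indeed, $\omega|_E$ has generic rank $2n-2$, and by the functoriality of reflexive pull-back \cite{Ke} it is generically pulled back from the image of $E$.
\end{enumerate}

A \textit{reflection} is a symplectic automorphism of finite order whose fixed locus has a component of codimension $2$.

\begin{lem}\label{lem:refl}
Let $G$ be a finite group of symplectic automorphisms of a symplectic variety $Z$, such that $Z/G$ is a model of $Y$.
\begin{enumerate}
\item The group $G$ is generated by reflections.
\item If $Z$ is smooth and $Y$ has no quotient points, every nontrivial stabilizer $G_z$ contains an element whose fixed locus has codimension $2$ at $z$.
\end{enumerate}
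\end{lem}

\begin{proof}
Let $Y'\to Z/G$ be as in (T1), and let $G'$ be the normal subgroup generated by the reflections. The map $Z/G'\to Z/G$ is \'etale outside a subset of codimension at least $3$. By (T3) the preimage of this subset in $Y'$ contains no divisor. Hence the normalization of $Y'$ in $\CC(Z/G')$ is quasi-\'etale over $Y'$, and $G'=G$ by (T1).

If (2) fails at $z$, then $Z/G$ is singular at the image of $z$, and terminal there by (T2). As $Z/G$ is $\QQ$-factorial, $Y'\to Z/G$ is an isomorphism near this point. This contradicts (T1).
\end{proof}

A finite subgroup of ${\rm Sp}(V)$, with $V=\CC^{2n}$, preserves a quaternionic Hermitian structure $V\simeq\HH^n$. We call it \textit{irreducible} if it is irreducible over $\HH$.

\begin{prop}\label{prop:quot}
If a model $X$ of $Y$ is not irreducible symplectic, then $X=Z/G$, where $G$ is generated by reflections and one of the following holds.
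\begin{enumerate}
\item[(A)] $Z=V=\CC^{2n}$, and $G$ is a group of symplectic affine maps whose translations form a lattice and whose linear part $W$ is finite and irreducible.
\item[(B)] $n\geq2$, $Z=Z_1\times\dots\times Z_n$ is a product of K3 surfaces with ADE singularities, and $G$ is a finite symplectic group permuting the factors transitively.
\end{enumerate}
In particular, $X$ has only quotient singularities.
\end{prop}

\begin{proof}
By \cite{HP}, $X$ has a quasi-\'etale cover $A\times\prod_{i=1}^rZ_i$ with $A$ Abelian and the $Z_i$ irreducible symplectic. There are no Calabi--Yau factors of dimension at least $3$, as they carry no $1$-forms or $2$-forms. The algebraic fundamental groups of the $Z_{i,\rm reg}$ are finite \cite[\S13]{GGK}, so we may suppose that they are trivial. Every further quasi-\'etale cover then has the same shape, so we may suppose that the cover is Galois, with group $G$.

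Let $\omega_i$ be the symplectic form of $Z_i$. The group $G$ preserves the Albanese projection to $A$. Since $\prod Z_i$ has no vector fields, $G$ acts separately on $A$ and on $\prod Z_i$. The multiples of the $\omega_i$ are the nonzero $2$-forms on $\prod Z_i$ whose kernel is maximal under inclusion. So $G$ permutes the lines $\CC\omega_i$, and hence the factors.

Since $h^0(X,\Omega_X^{[2]})=1$, either $r=0$, or $A$ is a point and the factors are permuted transitively. In the second case $r\geq2$, since otherwise $X$ would be irreducible symplectic. By Lemma \ref{lem:refl} some reflection moves a factor, which forces $\dim Z_i=2$. This is case (B).

Let $r=0$. Replace $G$ by the group of all its lifts to the universal cover $V$ of $A$. Let $T\subset G$ be the translation lattice, and $G'$ the subgroup generated by the reflections. Lemma \ref{lem:refl}, applied to $V/dT$, gives $(G'\cap T)+dT=T$ for all $d\geq1$. Hence $T\subset G'$ and $G'=G$. Finally $W$ is irreducible, since it preserves only one $2$-form up to scalars.
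\end{proof}

\subsection{Two families of quotients}

Let $B$ be a finite abelian group of symplectic automorphisms of a surface $\Sigma$, and let
$$G_B:=\{(b_1,\dots,b_n)\tau\in B^n\rtimes\Sy_n\mid b_1\cdots b_n=1\}.$$
The quotients $\Sigma^n/G_B$ are of the kind considered by Fujiki \cite{Fu} and Menet \cite{Me}. We call $W$ \textit{imprimitive} if it permutes the summands of an orthogonal decomposition of $V$ into quaternionic lines.

\begin{lem}\label{lem:imprim}
Let $n\geq3$. In case (B), and in case (A) with $W$ imprimitive, we have $X\simeq\Sigma^n/G_B$, where $\Sigma$ is an Abelian surface or a K3 surface with ADE singularities.
\end{lem}

\begin{proof}
In both cases $Z$ is a product of $n$ surfaces which $G$ permutes transitively. A reflection either acts on a single factor, or exchanges two factors by mutually inverse isomorphisms and acts trivially on the others. So $G$ surjects onto $\Sy_n$, and every transposition lifts to a reflection. Using lifts of the transpositions $(1\,i)$, we write $Z=Z_0^n$ in such a way that $\Sy_n\subset G$.

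Let $K_0$ be the group of automorphisms $a$ of $Z_0$ with $(a,1,\dots,1)\in G$. Let $K$ be the group generated by those $a$ with $(a,a^{-1},1,\dots,1)\in G$. Then $K_0$ is normal in $K$. The commutator of $(a,a^{-1},1,\dots)$ and $(b,1,b^{-1},\dots)$ is $([a,b],1,1,\dots)$, so $B:=K/K_0$ is abelian. It follows that $G$ contains the kernel of the product homomorphism $K^n\rtimes\Sy_n\to B$. All reflections of $G$ lie in this kernel, so $G$ is equal to it. Thus $X=\Sigma^n/G_B$ with $\Sigma=Z_0/K_0$.

It remains to check, in case (A), that $B$ is finite and $\Sigma$ is compact. The group $K_0$ is discrete, and the translation subgroup $T$ of $K$ spans $\CC^2$ over $\RR$. The linear part of $K$ is finite, and contains some $\gamma\neq1$ because $W$ is irreducible. Taking commutators gives $(\gamma-1)T\subset K_0$, and $\gamma-1$ is invertible. Hence $T$ is a lattice in which $T\cap K_0$ has finite index.
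\end{proof}

\begin{lem}\label{lem:weyl}
In case (A), suppose that $W$ is the Weyl group of a root lattice $Q$ of type ADE, acting on $V=\CC^2\otimes Q$. Then $X\simeq(A\otimes Q)/W$ for an Abelian surface $A$. For $Q=A_n$ this is $A_0^{(n+1)}$. If $Y$ has no quotient points, then $Q\neq E_7,E_8$.
\end{lem}

\begin{proof}
The reflections of $W$ are all conjugate, so each lifts to a reflection of $G$. Lifts of the simple reflections have a common fixed point, which we take as the origin. The group $T_0:=\{\lambda\in\CC^2\mid\lambda\otimes\alpha\in G\}$ does not depend on the root $\alpha$. The reflections of $G$ generate $(T_0\otimes Q)\rtimes W$, so this group is $G$, and we take $A=\CC^2/T_0$.

If $Q$ is $E_7$ or $E_8$, choose a parabolic subsystem $D_4=\{\pm\varepsilon_i\pm\varepsilon_j\}$ and two members $\lambda,\mu$ of a basis of $T_0$. Set
$$z=\tfrac12\lambda\otimes(\varepsilon_1-\varepsilon_3)+\tfrac12\mu\otimes(\varepsilon_2-\varepsilon_3)+y,$$
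with $y\in\CC^2\otimes D_4^\perp$ very general. The image of $z$ in $A\otimes Q$ is fixed by the element $-1$ of $W(D_4)$. It is fixed by the reflection in a root $\alpha$ only if $(z,\alpha)\in T_0$. This fails for $\alpha\in D_4$ by inspection, and for the other roots by the choice of $y$. So Lemma \ref{lem:refl}(2) is violated.
\end{proof}

\begin{lem}\label{lem:Btrivial}
Suppose that $n\geq3$, that $Y$ has no quotient points, and that $X=\Sigma^n/G_B$ is as in Lemma \ref{lem:imprim}. Then either $B=1$ and $\Sigma$ is a K3 surface with ADE singularities, or $X$ is a singular Kummer variety.
\end{lem}

\begin{proof}
Let $\Sigma'$ be the minimal resolution of $\Sigma$, so that $(\Sigma')^n/G_B$ is a model of $Y$. We claim the following.
\begin{itemize}
\item[($*$)] If $2\leq r\leq n$ and $b_1,\dots,b_r\in B\setminus\{1\}$ have product $1$, there are no points $x_i\in\Fix(b_i)\subset\Sigma'$ lying in pairwise distinct $B$-orbits.
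\end{itemize}
Otherwise, complete the $x_i$ by general points to a point of $(\Sigma')^n$. Its stabilizer in $G_B$ is a nontrivial subgroup of $B^n$, each of whose nontrivial elements acts nontrivially on at least two factors. This contradicts Lemma \ref{lem:refl}(2).

Taking $r=2$, we see that for $b\neq1$ the set $\Fix(b)$ is either empty or a single orbit.

Suppose that $\Sigma'$ is K3 and $B\neq1$. By \cite{Ni}, elements of $B$ have order at most $8$, and an element of order $p=2,3,5,7$ has $f_p=8,6,4,3$ fixed points. If $p$ divides $|B|$, the orbit formula shows that $pf_p$ divides $|B|$. These numbers are $16,18,20,21$, so in every case $16$ divides $|B|$. Hence $B$ contains a Klein group $\{1,a,b,ab\}$. Stabilizers are cyclic and constant along orbits, so fixed points of $a$, $b$ and $ab$ lie in three distinct orbits. This contradicts ($*$).

Suppose that $\Sigma=\Sigma'$ is Abelian. As $X$ has no $1$-forms, the linear part of $B$ is nontrivial, so it is cyclic of order $2,3,4$ or $6$. Lift a generator to $c\in B$ and take a fixed point of $c$ as the origin. Then $B=B_0\times\langle c\rangle$, where $B_0\subset\Fix(c)$ consists of translations. Let $b$ be a power of $c$ of prime order $p$. Since $\Fix(b)$ is the orbit of the origin, we get $B_0=\Fix(b)=\Fix(c)$.

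Each $tb$ with $t\in B_0$ has fixed points. For distinct $t$ these lie in distinct orbits, because stabilizers contain no nontrivial translation. If $p=3$, then $B_0\simeq(\ZZ/3)^2$, and the elements $b,tb,t^{-1}b$ contradict ($*$). If $p=2$, then $B_0=\Sigma[2]$, which forces $c=-1$. The elements $b,tb,t'b,tt'b$ then contradict ($*$) unless $n=3$. In that case $X$ is a torus quotient with linear group $W(D_3)=W(A_3)$, and Lemma \ref{lem:weyl} applies.
\end{proof}

\subsection{The proof of Theorem \ref{thm:bir}}

We need two classification results for a finite irreducible group $W\subset{\rm Sp}(V)$ generated by reflections.
\begin{enumerate}
\item[(C1)] If $n\geq7$, then $W$ is imprimitive, or it is the Weyl group of $A_n$, $E_7$ or $E_8$ \cite{Co, ST}.
\item[(C2)] If $n\geq3$ and $V/W$ has a projective symplectic resolution, then $W$ is either $\Sy_{n+1}=W(A_n)$, or a wreath product $\Gamma^n\rtimes\Sy_n$ with $1\neq\Gamma\subset{\rm SL}_2(\CC)$. See \cite{BS}, \cite{BST1} and \cite[\S6]{BST2}.
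\end{enumerate}
In case (A) the group $G$ need not have a fixed point, so (C2) does not apply directly to $W$.

\begin{lem}\label{lem:smooth}
If $Y$ is smooth and $n\geq3$, then in case (A) the group $W$ is imprimitive or equal to $W(A_n)$.
\end{lem}

\begin{proof}
The \textit{axis} of a reflection of $G$ is the quaternionic line orthogonal to its fixed hyperplane. A set of axes is \textit{connected} if it is connected under the relation of non-orthogonality. Call $x\in V$ a \textit{vertex} if $G_x$ is irreducible.

Since $W$ is irreducible, a linearly independent connected set of axes extends to one with $n$ elements. The corresponding hyperplanes meet in a vertex. So reflections with independent connected axes lie in the stabilizer of a common vertex. By (T1) the germ of $V/G_x$ at $x$ has a projective symplectic resolution. By \cite[Theorem 1.4]{Ka} the same holds for $V/G_x$ itself, so (C2) applies to the stabilizer of every vertex.

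\textit{Case 1: some vertex stabilizer is a wreath product.} Take this vertex as the origin, with adapted orthonormal basis $e_1,\dots,e_n$. Let $s\in G$ be a reflection whose axis is spanned by a unit vector $r=\sum e_ir_i$ and is not a coordinate line. Fix $i$ with $r_i\neq0$, and let $P=\Gamma^{n-1}\rtimes\Sy_{n-1}$ be the pointwise stabilizer of $e_i\HH$. This line meets the fixed hyperplane of $s$ in a point $y$. The group $G_y$ contains $P$ and $s$, so it is irreducible. Two axes of $P$ form an angle $\pi/4$, which does not happen in $\Sy_{n+1}$. Hence $G_y$ is a wreath product, with adapted basis $f_1,\dots,f_n$.

The axes of $G_y$ are spanned by the $f_j$ and by vectors $f_j-f_l\gamma$, and the latter belong only to involutions. The span of two such axes at angle $\pi/4$ contains some $f_j$. As the axes of $P$ are connected, it follows that their span $e_i^\perp$ is spanned by some of the $f_j$. Thus $e_i\HH$ is one of the lines $f_j\HH$. The axis of $s\in G_y$ is neither equal nor orthogonal to this line, so $s$ is an involution and $|r_i|^2=1/2$.

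This holds whenever $r_i\neq0$. Therefore the linear part of $s$ exchanges two of the lines $e_i\HH$ and fixes the others, and $W$ is imprimitive.

\textit{Case 2: all vertex stabilizers are $\Sy_{n+1}$.} Then all reflections are involutions, and every independent connected set of axes lies in a root system of type $A$. Fix a vertex and write $V=\{r\in\HH^{n+1}\mid\sum r_i=0\}$, with roots $\varepsilon_i-\varepsilon_j$. Suppose that a vector $r$ with $|r|^2=2$ spans a further axis. Then $|r_i-r_j|\in\{0,1\}$ for all $i,j$.

If $r_i,r_j,r_l$ are distinct, the projection of $r$ to the span of the corresponding $A_2$ has square norm $1$. So $r$ is independent of this $A_2$ and orthogonal to none of its roots, which is impossible in type $A$. Hence the coordinates of $r$ take two values, with multiplicities $a$ and $b$. The equality $ab/(a+b)=|r|^2=2$ gives $a,b\geq3$. So there are three pairwise orthogonal roots $\varepsilon_i-\varepsilon_j$, none of them orthogonal to $r$. The projection of $r$ to their span has square norm $3/2$, so $r$ is independent of them. This is again impossible in type $A$. Thus $W=\Sy_{n+1}$.
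\end{proof}

\begin{prop}\label{prop:class}
Suppose that $Y$ is smooth and $n\geq3$, or that $Y$ has no quotient points and $n\geq7$. A model of $Y$ which is not irreducible symplectic is either $\Sym^n(\Sigma)$, for a K3 surface $\Sigma$ with ADE singularities, or a singular Kummer variety.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:quot}. In case (A), Lemma \ref{lem:smooth} or (C1) shows that $W$ is imprimitive or a Weyl group of type $A_n$, $E_7$ or $E_8$. We conclude by Lemmas \ref{lem:imprim}, \ref{lem:weyl} and \ref{lem:Btrivial}.
\end{proof}

Let $O_d$ be the variety of traceless $d\times d$ matrices of rank at most $1$. For $d\geq3$ it has the small resolution $T^*\mathbb{P}^{d-1}$, so $\CC^e\times O_d$ is not a quotient singularity at the origin.

\begin{proof}[Proof of Theorem \ref{thm:bir}]
If $(m,k)=(2,1)$, let $Y$ be the symplectic resolution of $X_v(S,H)$. It is of type $OG_{10}$ or $OG_6$, so $n\geq3$ and $b_2(Y)\in\{24,8\}$.

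Otherwise let $Y=X_v(S,H)$. This variety is locally factorial, terminal and singular, it is irreducible symplectic, and its smooth locus is simply connected \cite[\S1.1, Theorems 1.10, 3.4 and 3.6]{PR}. Moreover $n=m^2k\pm1\geq7$. The sheaves $E_1\oplus E_2$, with $E_1\not\simeq E_2$ stable of classes $m_1w$ and $m_2w$, are dense in the singular locus of $M_v(S,H)$ \cite[\S6]{KLS}. By the local description recalled in Section 3.1, the germ at such a point is $\CC^e\times O_d$ with $d=2km_1m_2\geq4$. Having a quotient singularity is an open condition, and in the Abelian case $M_v$ is locally $K_v\times\CC^4$. So $Y$ has no quotient points.

In both cases Proposition \ref{prop:class} applies. The exceptions listed there are resolved by Hilbert schemes of K3 surfaces or by generalized Kummer manifolds, which are smooth with $b_2\in\{23,7\}$. By (T1) they are not models of $Y$.
\end{proof}

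\section{Moduli spaces for an arbitrary stability condition}

Section 3.1 collects known results on Bridgeland moduli spaces. In Section 3.2 we determine when stable objects exist.

\subsection{Stability conditions and local structure}

Let $\sigma\in\Stab^\dagger(S)$, with central charge $Z_\sigma$ \cite{Br}. We fix a phase compatible with $v$, and all (semi)stable objects are understood to have this phase. There is a proper good moduli space $M_\sigma(v)$, whose points are the polystable objects of class $v$ \cite{To, AHH}.

If $S$ is K3 we set $X_\sigma=M_\sigma(v)$. If $S$ is Abelian, $X_\sigma$ is a fiber of the determinantal morphism $M_\sigma(v)\to S\times\widehat S$. This morphism is equivariant, through an isogeny, for the action of $S\times\widehat S$ \cite[\S4.2]{Y1}. So $X_\sigma\times S\times\widehat S\to M_\sigma(v)$ is a finite \'etale cover. We write $2n=v^2+2$ in the K3 case and $2n=v^2-2$ in the Abelian case.

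Define $w_\sigma\in\Lambda_\RR$ by $(w_\sigma,u)=-{\rm Im}(Z_\sigma(u)/Z_\sigma(v))$, and set
$$L=\Lambda\cap w_\sigma^\perp,\qquad N=L\cap v^\perp.$$
The kernel of $Z_\sigma$ is negative definite and $w_\sigma^2>0$. Hence $L$ is hyperbolic and $N$ is negative definite. Let $C\subset L_\RR$ be the closed half of the cone $\{u^2\geq0\}$ containing $v$. A nonzero $u\in L$ with $u^2\geq0$ lies in $C$ if and only if $Z_\sigma(u)/Z_\sigma(v)>0$. For nonzero $a,b\in C$ we have
\begin{equation}\label{eq:hodge}
(a,b)\geq\sqrt{a^2b^2},
\end{equation}
and $(a,b)=0$ only if $a$ and $b$ are proportional and isotropic.

\subsubsection*{Polarizations}
Let $H$ be any polarization. After twisting by a multiple of $H$, assume that $c_1(v)\cdot H>0$. For $t\gg0$, the stack of $H$-semistable sheaves of class $v$ equals the stack of semistable objects for the stability condition with central charge $(e^{itH},\cdot)$; see \cite[\S14]{Br} and \cite[\S6]{To}. So polystable objects and their stable summands agree as well. We take $t^2$ irrational. Then $L$ is the lattice defined in the introduction, and it has rank $\rho(S)$. Thus it suffices to prove our theorems for $\sigma$.

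\subsubsection*{Generic stability conditions}
Let $\tau$ be a $v$-generic stability condition close to $\sigma$. There is a morphism
$$\pi:Y:=X_\tau\longrightarrow X:=X_\sigma.$$
We use the following results of \cite{BM1, MYY, Y1, Y2}, and for $m\geq2$ also of \cite{PR2, LMP, Sa}.
\begin{enumerate}
\item[(G1)] $M_\tau(v)$ is irreducible, and $Y$ is a projective symplectic variety of dimension $2n$. It is a locally trivial deformation of the varieties of type $(m,k)$ of \cite{PR}, compatibly with the Mukai homomorphism $\theta:v^\perp\to H^2(Y)$. One has $\theta(x)^{2n}=c\,(x^2)^n$ with $c>0$.
\item[(G2)] The class $\ell:=\theta(w_\sigma)$ is nef, and it vanishes exactly on the curves contracted by $\pi$. By (G1) it is big, so $\pi$ is generically finite onto its image.
\item[(G3)] If $m=1$ and $n\geq2$, then $Y$ is a manifold of $K3^{[n]}$ or generalized Kummer type, and $\theta$ is a Hodge isometry onto $H^2(Y,\ZZ)$ with its Beauville--Bogomolov form $q$. If $n=1$, then $Y$ is a K3 surface and $\theta(x)^2=2x^2$ \cite[Proposition 1]{MO}.
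\item[(G4)] For a primitive isotropic class $u$ and a $u$-generic stability condition, the moduli space is a K3 or Abelian surface. If $u$ pairs to $1$ with a class of $\Lambda$, there is a universal family, and it induces a derived equivalence.
\end{enumerate}

\subsubsection*{Local structure}
Let $E=\bigoplus E_i^{\oplus\alpha_i}$ be polystable, with the $E_i$ stable and distinct, and put $v_i=v(E_i)$. For $i\neq j$ we have $(v_i,v_j)={\rm ext}^1(E_i,E_j)\geq0$. Moreover $v_i^2\geq-2$, and $v_i^2\geq0$ if $S$ is Abelian.

Take a quiver whose double has ${\rm ext}^1(E_i,E_j)$ arrows from $i$ to $j$. Its Cartan matrix is $-(v_i,v_j)$. \'Etale locally at $E$, the moduli stack and $M_\sigma(v)$ are isomorphic to $[\mu^{-1}(0)/{\rm GL}_\alpha]$ and $\mu^{-1}(0)/\!\!/{\rm GL}_\alpha$ at the origin, where $\mu$ is the moment map; see \cite{AS} and \cite[Theorem 5.11]{Da}. We use three theorems of Crawley-Boevey.
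\begin{enumerate}
\item[(Q1)] The reduced scheme of $\mu^{-1}(0)/\!\!/{\rm GL}_\alpha$ is normal \cite{CB2}.
\item[(Q2)] If $\mu^{-1}(0)$ contains a simple representation, it is reduced and irreducible \cite[Theorem 1.2]{CB1}.
\item[(Q3)] Suppose that the quiver is connected, that $(v,v_i)\geq0$ for all $i$, and that $\mu^{-1}(0)$ contains no simple representation. Then one of the following holds \cite[Theorem 8.1]{CB1}.
\begin{enumerate}
\item[(I)] The quiver is extended Dynkin, and $\alpha$ is a multiple of its minimal imaginary root $\delta$.
\item[(II)] The quiver consists of two parts joined by a single arrow, and $\alpha$ equals $1$ at both ends of this arrow.
\item[(III)] The quiver consists of two parts joined by a single arrow. At one end $\alpha$ equals $1$. The other end is an extending vertex of its part, which is extended Dynkin, and on which $\alpha$ is a multiple of $\delta$.
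\end{enumerate}
\end{enumerate}

\subsection{The proof of Theorem \ref{thm:nostable}}

We begin with point (1). Let $F$ be stable with $(v,v(F))<0$. The inequalities above show that $v(F)^2=-2$, and that $F$ is a summand of every polystable object of class $v$. This cannot happen if $S$ is Abelian or if a stable object of class $v$ exists. It also shows that minimality for $H$ and for the associated $\sigma$ are the same condition.

Adding $F$ gives a bijective morphism $M_\sigma(v-v(F))\to M_\sigma(v)$. By (Q1) it is an isomorphism of the reduced spaces. We have $(v-v(F))^2=v^2-2(v,v(F))-2\geq v^2$. The process stops, since each step removes a summand from a fixed polystable object. This proves (1). Point (2) follows from the next three statements.

\begin{lem}\label{lem:noHC}
If $F$ is stable and $v(F)^2>0$, there is no $u\in L$ with $u^2=0$ and $(u,v(F))=1$.
\end{lem}

\begin{proof}
Such a $u$ is primitive and lies in $C$. Let $S'$ be the surface given by (G4) for a stability condition near $\sigma$. Its points are $\sigma$-semistable objects $U$. A nonzero map between $F$ and $U$, in either direction, would make $F$ a Jordan--H\"older factor of $U$. This would give $(u,v(F))\geq v(F)^2\geq2$. So ${\rm Ext}^*(U,F)$ is one-dimensional and concentrated in degree $1$, for every $U$. The equivalence of (G4) therefore sends $F$ to a shifted line bundle on $S'$, whence $v(F)^2\leq0$, a contradiction.
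\end{proof}

\begin{prop}\label{prop:contr}
Suppose that $v$ is minimal, and that there is no $u\in L$ with $u^2=0$ and $(u,v)=1$. Then stable objects are dense in $M_\sigma(v)$, the space $X$ is a projective symplectic variety, $\pi$ is birational, and $\ell$ is the pull-back of an ample $\RR$-divisor.
\end{prop}

\begin{proof}
Consider the quiver of a polystable object. If it is disconnected, then $v=a+b$ with $(a,b)=0$, $a^2=(a,v)\geq0$ and $b^2=(b,v)\geq0$. So $a,b\in C$, and \eqref{eq:hodge} gives $v^2=0$, which is false.

We now exclude the cases of (Q3). In case (I) we have $v^2=0$. In case (II) we have $v=a+b$ with $(a,b)=1$. The even integer $a^2=(a,v)-1$ is nonnegative, and so is $b^2$. By \eqref{eq:hodge} one of $a,b$ is isotropic, and it pairs to $1$ with $v$. In case (III) the class corresponding to $\delta$ is isotropic and pairs to $1$ with $v$.

By (Q1) and (Q2), $M_\sigma(v)$ is normal with dense stable locus. This locus is open in $M_\tau(v)$. Hence $X$ is normal and irreducible, and $\pi$ is birational. The nef and big class $\ell$ is semiample \cite[Theorem 3.9.1]{BCHM}, and by (G2) its ample model is $X$. Finally, a normal birational contraction of a symplectic variety is symplectic.
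\end{proof}

\begin{lem}
If $v$ is minimal and there is $u\in L$ with $u^2=0$ and $(u,v)=1$, then $X_{\rm red}$ is not irreducible symplectic.
\end{lem}

\begin{proof}
Choose such a $u$ with $|Z_\sigma(u)|$ minimal. We claim that $(u,s)\geq0$ for the class $s$ of any stable object. Otherwise $s^2=-2$, and the reflected class $u'=u+(u,s)s$ is isotropic and lies in $C$. Then $0<(u',v)\leq1$ and $|Z_\sigma(u')|<|Z_\sigma(u)|$, a contradiction.

So the class $v_j$ of any stable summand of a polystable object of class $v$ satisfies $(u,v_j)\in\{0,1\}$. By \eqref{eq:hodge} and Lemma \ref{lem:noHC} we get $v_j^2\leq0$. The closure $M_j$ of the stable locus in $M_\sigma(v_j)$ is then a point or a surface, and it is an Abelian surface if $S$ is Abelian.

Suppose that $X_{\rm red}$ is irreducible symplectic. Then $M_\sigma(v)_{\rm red}$ is normal and irreducible. Let its general point have $n_j$ stable summands of class $v_j$, for distinct classes $v_j$. As in \cite{Zo}, the direct sum map
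$$\textstyle\prod_j\Sym^{n_j}(M_j)\longrightarrow M_\sigma(v)_{\rm red}$$
is finite and birational, hence an isomorphism. By (G2), $\dim X\geq2n$. So $X_{\rm red}$ has a quasi-\'etale cover by a product of at least two surfaces if $S$ is K3, and by an Abelian variety of positive dimension if $S$ is Abelian. Both are impossible.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

From now on we assume that a $\sigma$-stable object of class $v$ exists. By Lemma \ref{lem:noHC}, Proposition \ref{prop:contr} applies to $\pi:Y\to X$. If $m=1$ and $n\geq2$, we identify $v^\perp$ with $H^2(Y,\ZZ)$. The Fujiki relation then shows that a prime divisor is $\pi$-exceptional if and only if it is $q$-orthogonal to $\ell$, that is, if and only if its class lies in $N$.

\subsection{Dimension at least six}

Suppose first that $m\geq2$. The varieties $X_\tau$, for generic $\tau$, are all birational to each other. For K3 surfaces this is proved in \cite[\S1]{Sa}, following \cite{BM2} and \cite{MZ}. For Abelian surfaces, Proposition \ref{prop:contr} applies to every stability condition, because $v$ is minimal and divisible by $m$. So adjacent chambers give birational varieties.

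After twisting $v$ by a line bundle if necessary, a general polarization $H'$ exists. Hence $X$ is birational to $X_v(S,H')$, and it is irreducible symplectic by Theorem \ref{thm:bir}.

Suppose now that $m=1$ and $n\geq3$, and that $X$ is not irreducible symplectic. By Proposition \ref{prop:class}, $X$ has a crepant resolution $Y'$ which is a Hilbert scheme or a generalized Kummer manifold, and which contracts the Hilbert--Chow divisor. Its Mukai vector is $v_0=(1,0,-k)$, and the class of this divisor is a multiple of $\delta_0=(1,0,k)$.

The birational map $Y'\dashrightarrow Y$ induces a parallel transport operator $g:v_0^\perp\to v^\perp$ \cite[\S3]{Ma1}, and $g(\delta_0)\in N$. Such an operator extends to an isometry of the Mukai lattices, by \cite[Corollary 9.5 and Example 9.6]{Ma1} and \cite[\S4]{Wi}. The extension satisfies $g(v_0)=\pm v$. The class $(0,0,-1)=(v_0-\delta_0)/2k$ is isotropic and pairs to $1$ with $v_0$. Its image lies in $L$, which contradicts Lemma \ref{lem:noHC}.

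\subsection{The remaining cases for Abelian surfaces}

Here $v^2\in\{4,6\}$. Let $v=\sum v_i$ be the decomposition into the classes of the stable summands of a strictly polystable object, listed with repetitions. By \eqref{eq:hodge} and Lemma \ref{lem:noHC},
$$(v_i,v)\geq2,\qquad \textstyle\sum_i(v_i,v)=v^2,\qquad 0\leq v_i^2\,v^2\leq(v_i,v)^2.$$
We suppose that $X$ is not irreducible symplectic, and write $X=Z/G$ as in Proposition \ref{prop:quot}.

\subsubsection*{The case $v^2=6$}
The numbers $(v_i,v)$ are $(3,3)$, $(2,4)$ or $(2,2,2)$. In the first case $(v_1,v_2)=3$, and in the second $(v_1,v_2)=2$. In the third the $v_i$ are isotropic, with pairwise products $1$. Up to a smooth factor, the singularities are respectively $O_3$, $A_1$ and $A_2$. The first does not occur, as $X$ has quotient singularities. So the local fundamental groups of $X_{\rm reg}$, and hence all stabilizers of $G$, have order at most $3$. It follows that two reflections with different fixed surfaces cannot have these surfaces pass through a common point.

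In case (A) this is absurd, since fixed planes with different axes meet. In case (B), a reflection exchanging the factors identifies $Z$ with $\Sigma\times\Sigma$ and fixes the diagonal. Any other reflection fixes a fiber of a projection, or the graph of a nontrivial symplectic automorphism of $\Sigma$ of finite order. Such a surface meets the diagonal, by the holomorphic Lefschetz formula in the second case. So $G=\Sy_2$ and $X=\Sym^2(\Sigma)$, which is impossible because $b_2(Y)=7$.

\subsubsection*{The case $v^2=4$}
We assume ${\rm rk}\,N\leq3$. This holds for polarizations, since ${\rm rk}\,L=\rho(S)\leq4$. Every decomposition has the form $v=v_1+v_2$, with $v_i^2=0$ and $(v_1,v_2)=2$. So $X$ is a K3 surface with $\nu$ nodes. As it is a torus quotient, its orbifold Euler number $24-\frac32\nu$ vanishes, and $\nu=16$.

To a decomposition we attach the class $d=v_1-v_2\in N$, which has square $-4$. For two different decompositions, $(d,d')=4(v_1,v_1')-4$ has absolute value less than $4$, so it is zero. Hence there are at most three decompositions.

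Let $C_1,\dots,C_r\subset Y$ be the exceptional curves over the nodes with a given decomposition. Each $C_j$ is the line of nonsplit extensions between the two summands, so $\theta(d)\cdot C_j=\pm(d,v_1)=\pm2$. Bessel's inequality in the negative definite space $\ell^\perp\subset NS(Y)_\RR$ gives
$$2r=\textstyle\sum_j\frac12(\theta(d)\cdot C_j)^2\leq-\theta(d)^2=8.$$
So $\nu\leq12$, a contradiction. Points (1) and (2) of Theorem \ref{thm:main} are now proved.

\subsection{The remaining case for K3 surfaces}

Here $v^2=2$. On a manifold of $K3^{[2]}$ type we have
$$x^4=3q(x)^2,\qquad c_2\cdot x^2=30q(x),\qquad \chi(x)=\tfrac18(q(x)+4)(q(x)+6).$$
By \cite[Theorems 1.2 and 1.11]{Ma2}, the class of a prime divisor of negative square is either a root of divisibility $1$ or twice a root of divisibility $2$. Moreover, an algebraic root of divisibility $1$ is effective up to sign.

A root $s\in N$ of divisibility $2$ would give the class $u=(v+s)/2\in L$, which Lemma \ref{lem:noHC} forbids. So the $\pi$-exceptional prime divisors are roots of divisibility $1$, and every root of $N$ is an integral combination of them. As they are linearly independent, we obtain the following.
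\begin{itemize}
\item[($**$)] If $E_1,\dots,E_r$ are pairwise orthogonal exceptional prime divisors, the $\pm E_i$ are the only roots of $N$ in their $\QQ$-span. In particular, if $\sum E_i\in2N$ then $r\neq4$.
\end{itemize}

\begin{lem}\label{lem:double}
Let $\pi':Y'\to X'$ be a birational morphism from a projective manifold of $K3^{[2]}$ type to a normal projective variety. Suppose that its exceptional prime divisors $E_1,\dots,E_r$, with $r\geq1$, are pairwise orthogonal roots, and that $\sum E_i=2D$. Then the double cover of $Y'$ branched along $\sum E_i$ induces a quasi-\'etale double cover $\widetilde X\to X'$, and
$$\chi(\OO_{\widetilde X})=3+\tfrac1{32}(r-8)(r-12).$$
\end{lem}

\begin{proof}
Run the $(-D)$-MMP over $X'$ \cite{BCHM}. The curves contracted by a divisorial step would have class a positive multiple of $q(E_i,\cdot)$ for some $i$, whereas $q(E_i,-D)=1>0$. So all steps are flops, and by (T1) we may assume that $-D$ is $\pi'$-nef. By Kawamata--Viehweg vanishing, $\OO_{Y'}$ and $\OO_{Y'}(-D)$ have no higher direct images. Hence $\chi(\OO_{\widetilde X})=\chi(\OO_{Y'})+\chi(-D)$, and we conclude using $q(D)=-r/2$.
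\end{proof}

For a symplectic variety, $\chi(\OO)=\sum(-1)^ph^0(\Omega^{[p]})$. So every quasi-\'etale cover of an irreducible symplectic fourfold has $\chi(\OO)=3$.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
\textit{Step 1: a Kummer configuration gives a cover with $\chi(\OO)=4$.} Let $s_1,\dots,s_{16}$ be a Kummer configuration. Choose $\sigma'$ near $\sigma$ such that $w_{\sigma'}$ is very general among the classes orthogonal to $v$ and to the $s_i$. Stable objects of class $v$ still exist, and $X':=X_{\sigma'}\to X$ is a birational morphism. The roots of the lattice $N$ attached to $\sigma'$ are the $\pm s_i$. Up to sign, the $s_i$ are therefore the exceptional prime divisors of a crepant resolution of $X'$. Lemma \ref{lem:double} gives a quasi-\'etale cover of $X'$ with $\chi(\OO)=4$. It is birational to a quasi-\'etale cover of $X$, so $X$ is not irreducible symplectic.

Conversely, suppose that $X$ is not irreducible symplectic, and write $X=Z/G$ as in Proposition \ref{prop:quot}.

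\textit{Step 2: case (B).} Let $G_i\subset G$ be the subgroup acting only on the factor $Z_i$, and let $Z_i'$ be the minimal resolution of $Z_i/G_i$. The group $G'=G/(G_1\times G_2)$ acts on $Z'=Z_1'\times Z_2'$, and $X'=Z'/G'\to X$ is a birational morphism. The subgroup $G'_0$ of index $2$ which preserves the factors acts freely outside a finite set.

So $X'$ has transversal $A_1$ singularities along each of its $r\geq1$ singular surfaces. On a crepant resolution of $X'$, the double cover $Z'/G'_0\to X'$ is branched along all the exceptional divisors $E_1,\dots,E_r$. These are exceptional over $X$, so they are roots of $N$. For $h$ ample on $X'$ and $i\neq j$ we have $q(E_i,E_j)q(h)=E_iE_jh^2=0$.

Now $\chi(\OO_{Z'/G'_0})=4$, so Lemma \ref{lem:double} gives $r\in\{4,16\}$. By ($**$) we have $r=16$, and the $E_i$ form a Kummer configuration.

\textit{Step 3: in case (A) there are twenty orthogonal exceptional divisors.} Write $X=A/W$ with $A$ an Abelian fourfold. Let $E_1,\dots,E_r$ be the exceptional prime divisors of $\pi$; we have $r\leq20$. Let $h$ be very ample on $X$, and let $T$ be the intersection of two general members of $|h|$. Its singular points $p$ have the form $\CC^2/\Gamma_p$, with $r_p$ curves in the minimal resolution. The preimage $T'\subset Y$ of $T$ is its minimal resolution, and the preimage $T''\subset A$ is smooth.

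Adjunction gives $c_2(Y)h^2=e(T')-3h^4$ and $0=e(T'')/|W|-3h^4$. Subtracting, we get
$$30q(h)=\sum_p\Big(r_p+1-\frac1{|\Gamma_p|}\Big)\leq\frac32\sum_pr_p,$$
with equality only if all the points $p$ are nodes.

The components of $E_i\cap T'$ belong to one irreducible family covering $E_i$, so they are homologous. If $x$ is an integral class with $q(x,E_i)=1$, then $xE_ih^2=q(h)$. Hence the number of these components divides $q(h)$, and $\sum r_p\leq r\,q(h)$. It follows that $r=20$ and that all the points $p$ are nodes. As in Step 2, the $E_i$ are pairwise orthogonal.

\textit{Step 4: conclusion in case (A).} Let $\mathcal{C}\subset\mathbb{F}_2^{20}$ be the binary code of the subsets $I$ such that $\sum_{i\in I}E_i\in2N$. The saturation of $\bigoplus\ZZ E_i$ has discriminant group $(\ZZ/2)^{20-2\dim\mathcal{C}}$. Its orthogonal complement in the unimodular Mukai lattice has rank $4$, so $|\mathcal{C}|\geq2^8$.

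Since $N$ is even, all weights in $\mathcal{C}$ are multiples of $4$, and the weight $4$ is excluded by ($**$). If no word has weight $16$, then
$$20|\mathcal{C}|\leq\sum_{i,j}\sum_{c\in\mathcal{C}}(-1)^{c_i+c_j}=\sum_{c\in\mathcal{C}}(20-2\,{\rm wt}(c))^2\leq800+16(|\mathcal{C}|-2).$$
This gives $|\mathcal{C}|\leq192$, a contradiction. So there is a word of weight $16$, and by ($**$) it is a Kummer configuration.
\end{proof}

We finish by showing that the type $(1,1)$ has to be excluded from Theorem \ref{thm:main}(1).

\begin{esem}\label{ex:conics}
Take three general conics through four general points of $\mathbb{P}^2$, and let $S$ be the minimal resolution of the double plane branched along their union. It is a K3 surface with four $D_4$ configurations of exceptional curves $e_{j0},\dots,e_{j3}$, for $1\leq j\leq4$, where $e_{j0}$ is the central curve. Let $c$ be the pull-back of a line. For $a\gg0$ the class
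$$H=2ac-\textstyle\sum_j\big(8e_{j0}+5(e_{j1}+e_{j2}+e_{j3})\big)$$
is ample, with $H\cdot e_{j0}=1$ and $H\cdot e_{ji}=2$ for $i\neq0$.

The vector $v=(0,c,2a)$ has type $(1,1)$. Stable sheaves of class $v$ are given by line bundles on smooth curves in $|c|$. We have
$$N=\{(0,D,\tfrac12D\cdot H)\mid D\cdot c=0,\ D\cdot H\in2\ZZ\}.$$
The roots of $N$ thus correspond to the roots of $D_4^{\oplus4}$ of even degree. Up to sign, these are the sixteen pairwise orthogonal classes
$$e_{j1},\quad e_{j2},\quad e_{j3},\quad 2e_{j0}+e_{j1}+e_{j2}+e_{j3}\qquad(1\leq j\leq4).$$
Half of their sum is $\sum_{j,i}e_{ji}$, which has degree $28$ and so defines an element of $N$. They form a Kummer configuration, and $M_v(S,H)$ is not an irreducible symplectic variety.
\end{esem}

\end{document}
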